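\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\S{\mathbb{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the rigidity of the Hopf fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parindent=0mm
\parskip=2mm

\begin{abstract}
Markellos and Savas-Halilaj proved that a non-constant minimal map from $\S^3$ to $\S^2$ is the Hopf fibration, up to isometries, if its singular values and the norm of the second fundamental form of its graph are constant. We give a short, self-contained proof of this theorem, including its local part. It consists of differentiating three $2$-forms and completing a square. The same formulas show that, for maps defined on the whole sphere, the hypothesis on the second fundamental form can be omitted.
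\end{abstract}

\maketitle

\section{Introduction}

A smooth map $f:M\to N$ between Riemannian manifolds can be studied through its graph $\varGamma(f)\subset M\times N$. When the graph is a critical point of the volume, $f$ is called a \emph{minimal map}; see Eells \cite{eells} and Schoen \cite{schoen}. It is natural to ask which minimal maps between round spheres have the simplest geometry.

The basic example is the Hopf fibration $\varPi:\S^3\to\S^2(1/2)$, followed by the dilation $\varPhi:\S^2(1/2)\to\S^2$ onto the unit sphere. For any map from $\S^3$ to $\S^2$, one singular value of the differential is zero. We denote the other two by $\lambda\le\mu$, and the second fundamental form of the graph by $A$. The map $\varPhi\circ\varPi$ is minimal, with $\lambda=\mu=2$ and $|A|^2=16/25$. Our purpose is to give a simple proof of the following converse, due to Markellos \& Savas-Halilaj \cite[Theorem A]{ms}.

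\begin{mythm}\label{A}
Let $U\subset\S^3$ be open and let $f:U\to\S^2$ be a minimal map for which $\lambda$, $\mu$ and $|A|$ are constant. Then $\lambda=\mu$. If, moreover, $U$ is connected and $f$ is not constant, then $f=\varPhi\circ\varPi\circ T$ on $U$ for some isometry $T$ of $\S^3$.
\end{mythm}

In \cite{ms} the second assertion is stated for $U=\S^3$. The local identification of submersions with geodesic fibers and equal constant singular values was carried out later by Fourtzis, Markellos \& Savas-Halilaj \cite{fms}. A euclidean relative of Theorem \ref{A} is the characterization of the Lawson--Osserman cone by Jost, Xin \& Yang \cite{jxy}.

The proof in \cite{ms} computes the tangent and normal connections of the graph, a Bochner formula and ten Codazzi equations. It differentiates the resulting relations repeatedly on nested open sets, examines four remaining cases, and ends with Heller's classification of conformal circle fibrations \cite{heller}. We keep three ideas from that proof: the use of singular value frames, the reduction of $A$ to four functions, and the aim of showing that the fibers are geodesics. The linear relations \eqref{linear} and \eqref{norm} below also appear there in an equivalent form.

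We work with the round metrics and never differentiate the four functions one by one. The new point is a pair of identities (Lemma \ref{grad}) which express the curvature of the fibers through derivatives of two quadratic quantities $X$ and $Y$. Their common coefficient is positive because it can be written as a sum of squares. If $|A|$ is constant, so are $X$ and $Y$, and the fibers are geodesics at once. A one-line inequality (Lemma \ref{numbers}) then gives $\lambda=\mu=2$. Apart from Cartan's structure equations, we use only Bochner's formula for a function and the fact that local isometries and local Killing fields of round spheres are linear.

On the whole sphere, an integration can replace Lemma \ref{grad}. This gives a stronger statement, which we have not found in the literature.

\begin{mythm}\label{B}
A non-constant minimal map $f:\S^3\to\S^2$ with constant singular values has the form $\varPhi\circ\varPi\circ T$ for some isometry $T$ of $\S^3$.
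\end{mythm}

For harmonic maps, Georgakopoulos, Magliaro, Mari \& Savas-Halilaj \cite[Theorem D]{gmms} reach this conclusion by the maximum principle, assuming only that $\lambda^2+\mu^2$ or $\lambda\mu$ is constant. One of the identities that we integrate, the formula for the divergence of the curvature vector of the fibers, is classical; compare Brito \cite{brito}.

\section{Maps between spheres}

\subsection{Notation}
Let $f:U\to\S^2$ be smooth, with $U\subset\S^3$ open. The symbols $\langle\cdot\,,\cdot\rangle$, $\nabla$, $\dv$ and $\Delta$ refer to the unit round metrics. We write $g=g_{\S^3}+f^*g_{\S^2}$ for the metric of the graph, and
$$B(v_1,v_2)=\nabla_{v_1}df(v_2)-df(\nabla_{v_1}v_2)$$
for the Hessian of $f$, which is symmetric.

\subsection{Second fundamental form of the graph}
The derivative of the tangent field $(v_2,df(v_2))$ in the direction $v_1$ is the sum of the tangent vector $(\nabla_{v_1}v_2,df(\nabla_{v_1}v_2))$ and of $(0,B(v_1,v_2))$. Hence $A$ is the normal component of $(0,B)$. No non-zero vector $(0,v)$ is tangent to the graph, so we recover the known fact \cite{eells} that $f$ is minimal if and only if $\tr_gB=0$.

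\begin{lemma}\label{rankone}
A minimal map cannot have constant singular values $\lambda=0<\mu$.
\end{lemma}

\begin{proof}
Such a map has constant rank one. Locally $f=\gamma\circ u$, where $\gamma$ is a unit speed curve and $u$ is a function with $|\nabla u|=\mu$. Then $\langle B,\gamma'\rangle=\nabla^2u$, so $\tr_g\nabla^2u=0$. Since $g=g_{\S^3}+du\otimes du$ and $\nabla^2u(\nabla u,\cdot)=0$, this says that $\Delta u=0$. Bochner's formula gives the contradiction
$0=\tfrac12\Delta|\nabla u|^2=|\nabla^2u|^2+2\mu^2$.
\end{proof}

\section{Geometry of the Hopf fibration}

On $\S^3\subset\mathbb{C}^2$ we have
$$(\varPhi\circ\varPi)(\zeta_1,\zeta_2)=\big(2\zeta_1\bar\zeta_2,\ |\zeta_1|^2-|\zeta_2|^2\big),$$
and the fibers are the orbits of the vector field $v\mapsto\mathbf{i}v$. We call $\varPhi\circ\varPi\circ T$, with $T\in O(4)$, a \emph{Hopf map}. The following way of recognizing these maps is standard; compare the proof of the rigidity theorem in \cite{hkw}.

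\begin{lemma}\label{killing}
Let $U$ be connected and let $f:U\to\S^2$ have singular values $\lambda=\mu=2$. If $\ker df$ is spanned near each point by a unit Killing field, then $f$ is the restriction of a Hopf map.
\end{lemma}

\begin{proof}
Near a given point, the Killing field is $v\mapsto Jv$ with $J$ skew-symmetric. The quadratic form $|Jv|^2-|v|^2$ vanishes on an open subset of $\S^3$, and hence identically. Thus $J$ is an orthogonal complex structure, and $TJ=\mathbf{i}T$ for some $T\in O(4)$.

The submersions $f$ and $\varPhi\circ\varPi\circ T$ now have the same fibers near the point, and both double the length of vectors orthogonal to the fibers. So $f=R\circ\varPhi\circ\varPi\circ T$ near the point, where $R$ is a local isometry of $\S^2$, that is, an element of $O(3)$. Through $\varPhi\circ\varPi$, the group $SU(2)$ induces all rotations of $\S^2$, and complex conjugation induces a reflection. We may therefore absorb $R$ into $T$. Finally, Hopf maps are polynomial, so two of them that agree on an open set are equal, and $U$ is connected.
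\end{proof}

\section{Structure equations}

In this section $f:U\to\S^2$ is minimal, with constant singular values $0<\lambda\le\mu$. We put
$$a=1+\lambda^2,\qquad b=1+\mu^2,\qquad \delta=\mu^2-\lambda^2=\mu^2a-\lambda^2b.$$

\subsection{Singular value decomposition}
Choose smooth local orthonormal frames $\{\alpha_1,\alpha_2,\alpha_3\}$ of $T\S^3$ and $\{\beta_2,\beta_3\}$ of $f^*T\S^2$ with
$$df(\alpha_1)=0,\qquad df(\alpha_2)=\lambda\beta_2,\qquad df(\alpha_3)=\mu\beta_3.$$
Let $\omega^1,\omega^2,\omega^3$ be dual to $\alpha_1,\alpha_2,\alpha_3$, and write $\omega^{ij}=\omega^i\wedge\omega^j$ and $\Omega=\omega^1\wedge\omega^2\wedge\omega^3$. The connection forms
$$p=\langle\nabla\alpha_1,\alpha_2\rangle,\quad q=\langle\nabla\alpha_1,\alpha_3\rangle,\quad r=\langle\nabla\alpha_2,\alpha_3\rangle,\quad \rho=\langle\nabla\beta_2,\beta_3\rangle$$
satisfy the structure equations of the two unit spheres. We need the following ones:
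\begin{equation}\label{cartan}
\begin{gathered}
d\omega^1=p\wedge\omega^2+q\wedge\omega^3,\qquad d\omega^2=-p\wedge\omega^1+r\wedge\omega^3,\\
dq=p\wedge r-\omega^{13},\qquad dr=q\wedge p-\omega^{23},\qquad d\rho=-\lambda\mu\,\omega^{23}.
\end{gathered}
\end{equation}
Define $p^*=\frac{\mu}{\lambda}\rho-r$ and $q^*=r-\frac{\lambda}{\mu}\rho$. Then
\begin{equation}\label{star}
\delta\,r=\mu^2q^*+\lambda^2p^*\qquad\text{and}\qquad dq^*=q\wedge p+(\lambda^2-1)\,\omega^{23}.
\end{equation}

\subsection{Local formulas}

\begin{lemma}\label{forms}
There are functions $t,x,y,z$ such that
\begin{equation}\label{four}
\begin{aligned}
p&=t\,\omega^1+y\,\omega^3,&\qquad p^*&=y\,\omega^1-bt\,\omega^3,\\
q&=z\,\omega^1+x\,\omega^2,&\qquad q^*&=x\,\omega^1-az\,\omega^2.
\end{aligned}
\end{equation}
With the notation
$$X=x^2+az^2,\qquad Y=y^2+bt^2,\qquad w=xy,$$
we have $ab\,|A|^2=2(\mu^2X+\lambda^2Y)$.
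\end{lemma}

\begin{proof}
Since $\lambda$ and $\mu$ are constant, the definition of $B$ gives
$$B(\cdot,\alpha_1)=-\lambda p\,\beta_2-\mu q\,\beta_3,\quad B(\cdot,\alpha_2)=-\mu q^*\beta_3,\quad B(\cdot,\alpha_3)=-\lambda p^*\beta_2.$$
Thus the matrix of $-\langle B,\beta_2\rangle/\lambda$ has columns $p,0,p^*$, and that of $-\langle B,\beta_3\rangle/\mu$ has columns $q,q^*,0$. Both are symmetric and trace-free with respect to $g=\operatorname{diag}(1,a,b)$. So they have the form
$$\begin{pmatrix}t&0&y\\0&0&0\\y&0&-bt\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}z&x&0\\x&-az&0\\0&0&0\end{pmatrix},$$
which is \eqref{four}. Their squared $g$-norms are $2Y/b$ and $2X/a$. The normal components of $(0,\beta_2)$ and $(0,\beta_3)$ are orthogonal, with squared lengths $1/a$ and $1/b$. The formula for $|A|^2$ follows.
\end{proof}

The curvature vector of the fibers is $\nabla_{\alpha_1}\alpha_1=t\alpha_2+z\alpha_3$. From \eqref{four} we read off
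\begin{equation}\label{wedges}
q\wedge\omega^2=z\,\omega^{12},\qquad q^*\wedge\omega^1=az\,\omega^{12},\qquad q^*\wedge q=X\omega^{12}.
\end{equation}
These are the three $2$-forms that we shall differentiate.

A symmetry halves the work. Exchanging $\alpha_2$ with $\alpha_3$ and $\beta_2$ with $\beta_3$ exchanges
$$(\lambda,a,p,p^*,t,y,Y)\quad\text{with}\quad(\mu,b,q,q^*,z,x,X)$$
and reverses the signs of $r$, $\rho$, $\Omega$ and $\delta$. None of the identities below depends on the order of $\lambda$ and $\mu$, so each has a mirror image.

\subsection{Divergence and gradient formulas}

\begin{lemma}\label{div}
There is a function $E$ such that
\begin{align}
\dv(z\alpha_3)&=1+w+E, & a\dv(z\alpha_3)&=\lambda^2-1+2w-X,\label{div3}\\
\dv(t\alpha_2)&=1+w-E, & b\dv(t\alpha_2)&=\mu^2-1+2w-Y,\label{div2}
\end{align}
and
\begin{equation}\label{E}
\delta E=\mu^2(X+w)+\lambda^2(Y+w).
\end{equation}
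\end{lemma}

\begin{proof}
Define $E$ by $r\wedge\Theta=E\,\Omega$, where
$$\Theta=q\wedge\omega^3-p\wedge\omega^2=-t\,\omega^{12}+z\,\omega^{13}+(x+y)\,\omega^{23}.$$
Since $q^*\wedge\Theta=(X+w)\Omega$ and $p^*\wedge\Theta=(Y+w)\Omega$, the first equation of \eqref{star} gives \eqref{E}.

Next, \eqref{four} gives $q\wedge p\wedge\omega^1=w\,\Omega=-q^*\wedge p\wedge\omega^2$. Hence, by \eqref{cartan} and \eqref{star},
\begin{align*}
d(q\wedge\omega^2)&=(p\wedge r-\omega^{13})\wedge\omega^2-q\wedge(-p\wedge\omega^1+r\wedge\omega^3)\\
&=(1+w+E)\,\Omega,\\
d(q^*\wedge\omega^1)&=\big(q\wedge p+(\lambda^2-1)\omega^{23}\big)\wedge\omega^1-q^*\wedge(p\wedge\omega^2+q\wedge\omega^3)\\
&=(\lambda^2-1+2w-X)\,\Omega.
\end{align*}
In view of \eqref{wedges} and $d(z\,\omega^{12})=\dv(z\alpha_3)\Omega$, this is \eqref{div3}. The symmetry reverses the signs of $r$, $\Theta$ and $\Omega$, and hence that of $E$. It turns \eqref{div3} into \eqref{div2}.
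\end{proof}

\begin{lemma}\label{grad}
Let $\Lambda=aY-bX+2\delta$. Then
$$\delta\,\alpha_3(X)=\lambda^2\Lambda\,z\qquad\text{and}\qquad\delta\,\alpha_2(Y)=\mu^2\Lambda\,t.$$
\end{lemma}

\begin{proof}
We differentiate both sides of $q^*\wedge q=X\omega^{12}$. Using $q^*\wedge\omega^{13}=az\,\Omega$, we find
$$d(q^*\wedge q)=(\lambda^2-1)z\,\Omega-q^*\wedge(p\wedge r-\omega^{13})=2\lambda^2z\,\Omega+q^*\wedge r\wedge p.$$
By \eqref{star} and $p^*\wedge p=Y\omega^{13}$, we have $\delta\,q^*\wedge r\wedge p=\lambda^2aYz\,\Omega$. Therefore
$$\delta\,d(q^*\wedge q)=\lambda^2(2\delta+aY)z\,\Omega.$$
On the other hand, $d\omega^{12}=-\big(z+r(\alpha_2)\big)\Omega$ by \eqref{cartan}, and $\delta\,r(\alpha_2)=-\mu^2az$ by \eqref{star}. So $\delta\,d\omega^{12}=\lambda^2bz\,\Omega$, and
$$\delta\,d(X\omega^{12})=\big(\delta\,\alpha_3(X)+\lambda^2bXz\big)\Omega.$$
Comparison gives the first formula. The second is its mirror image, because $\delta$ and $\Lambda$ both change sign.
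\end{proof}

\subsection{Algebraic consequences}

\begin{lemma}\label{square}
Suppose that $\lambda<\mu$. Then $\Lambda>0$. If $|A|$ is constant, then $X$ and $Y$ are constant.
\end{lemma}

\begin{proof}
Eliminating the divergences from \eqref{div3} and \eqref{div2}, we get
\begin{equation}\label{linear}
X+aE+(\lambda^2-1)w+2=0,\qquad Y-bE+(\mu^2-1)w+2=0.
\end{equation}
Multiply these equations by $\mu^2$ and $\lambda^2$, add them, and use \eqref{E}. The result is
\begin{equation}\label{norm}
(\mu^2X+\lambda^2Y)+\lambda^2\mu^2w+\lambda^2+\mu^2=0.
\end{equation}
If $|A|$ is constant, then so is $\mu^2X+\lambda^2Y$. It follows that $w$ is constant by \eqref{norm}, that $E$ is constant by \eqref{E}, and that $X$ and $Y$ are constant by \eqref{linear}.

To see that $\Lambda>0$, put $m=\mu^2a$ and $n=\lambda^2b$, so that $m-n=\delta$. After multiplication by $\delta$ and substitution of \eqref{E}, the equations \eqref{linear} read
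$$mX+nw+\tfrac12\lambda^2\Lambda=\delta(\lambda^2-1),\qquad nY+mw-\tfrac12\mu^2\Lambda=-\delta(\mu^2-1).$$
Multiplying the first by $m$ and the second by $n$, and adding, we obtain
$$\tfrac12\lambda^2\mu^2\delta\,\Lambda=m^2X+2mn\,w+n^2Y+\delta^2(1+\lambda^2\mu^2).$$
The right-hand side is at least $(mx+ny)^2+\delta^2>0$.
\end{proof}

\begin{lemma}\label{numbers}
Let $X,Y,w,E$ be real numbers with $X,Y\ge0$ and $XY\ge w^2$. Suppose that they satisfy \eqref{E} and that they make the four right-hand sides in \eqref{div3} and \eqref{div2} vanish. Then $X=Y=1$, $w=-1$ and $\lambda=\mu=2$.
\end{lemma}

\begin{proof}
The four equations say that $w=-1$, $E=0$, $\lambda^2=X+3$ and $\mu^2=Y+3$. So \eqref{E} becomes
$$0=(Y+3)(X-1)+(X+3)(Y-1)=2(XY-1)+2(X+Y-2).$$
Since $XY\ge1$ and $X+Y\ge2\sqrt{XY}\ge2$, both terms vanish, and $X=Y=1$.
\end{proof}

\section{Proofs of the main theorems}

\begin{thma}
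Let $U\subset\S^3$ be open and let $f:U\to\S^2$ be a minimal map for which $\lambda$, $\mu$ and $|A|$ are constant. Then $\lambda=\mu$. If, moreover, $U$ is connected and $f$ is not constant, then $f$ is the restriction of a Hopf map.
\end{thma}

\begin{proof}
We may assume that $U$ is connected. If $\mu=0$, then $\lambda=0$ and $f$ is constant. Otherwise $\lambda>0$ by Lemma \ref{rankone}, and the formulas of the previous section apply.

We claim that $t=z=0$. If $\lambda=\mu$, then $p^*+q^*=0$ by \eqref{star}, and the claim follows from \eqref{four}. If $\lambda<\mu$, then $X$ and $Y$ are constant and $\Lambda>0$ by Lemma \ref{square}, and the claim follows from Lemma \ref{grad}.

The divergences in Lemma \ref{div} therefore vanish, and Lemma \ref{numbers} applies at each point. It gives $\lambda=\mu=2$, $x^2=y^2=1$ and $xy=-1$. Hence $y=-x$, and
$$\nabla\alpha_1=p\otimes\alpha_2+q\otimes\alpha_3=x\,(\omega^2\otimes\alpha_3-\omega^3\otimes\alpha_2)$$
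is skew-symmetric. Thus $\alpha_1$ is a unit Killing field, and Lemma \ref{killing} finishes the proof.
\end{proof}

\begin{thmb}
A non-constant minimal map $f:\S^3\to\S^2$ with constant singular values is a Hopf map.
\end{thmb}

\begin{proof}
Again $\lambda>0$. The preceding proof used the hypothesis on $|A|$ only when $\lambda<\mu$, so it suffices to exclude that case.

If $\lambda<\mu$, each $\alpha_i$ is determined up to sign. A change of signs leaves $t\alpha_2$ and $z\alpha_3$ unchanged, and it multiplies $x=\langle\nabla_{\alpha_2}\alpha_1,\alpha_3\rangle$ and $y=\langle\nabla_{\alpha_3}\alpha_1,\alpha_2\rangle$ by the same sign. So $t\alpha_2$, $z\alpha_3$, $X$, $Y$, $w$ and, by \eqref{E}, also $E$ are defined on all of $\S^3$.

Take mean values over $\S^3$ in Lemma \ref{div}. The divergences have mean zero. Since $|w|\le\sqrt{XY}$, the Cauchy--Schwarz inequality gives $\overline{w}^{\,2}\le\overline{X}\,\overline{Y}$. Lemma \ref{numbers}, applied to the means $\overline X,\overline Y,\overline w,\overline E$, yields $\lambda=\mu$, a contradiction.
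\end{proof}

\begin{thebibliography}{9}

\bibitem{brito}
F.G.B. Brito, \emph{Total bending of flows with mean curvature correction}, Differential Geom. Appl. \textbf{12} (2000), 157--163.

\bibitem{eells}
J. Eells, \emph{Minimal graphs}, Manuscripta Math. \textbf{28} (1979), 101--108.

\bibitem{fms}
I. Fourtzis, M. Markellos and A. Savas-Halilaj, \emph{Gauss maps of harmonic and minimal great circle fibrations}, arXiv:2203.12404 (2022).

\bibitem{gmms}
A. Georgakopoulos, M. Magliaro, L. Mari and A. Savas-Halilaj, \emph{Harmonic maps from $\S^3$ to $\S^2$ and the rigidity of the Hopf fibration}, arXiv:2511.16522 (2025).

\bibitem{heller}
S. Heller, \emph{Conformal fibrations of $S^3$ by circles}, Harmonic Maps and Differential Geometry, Contemp. Math. \textbf{542}, Amer. Math. Soc., Providence, 2011, 195--202.

\bibitem{hkw}
A. Higuchi, B.S. Kay and C.M. Wood, \emph{The energy of unit vector fields on the $3$-sphere}, arXiv:math/0005293 (2000).

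\bibitem{jxy}
J. Jost, Y.-L. Xin and L. Yang, \emph{Submanifolds with constant Jordan angles and rigidity of the Lawson--Osserman cone}, Asian J. Math. \textbf{22} (2018), 75--109.

\bibitem{ms}
M. Markellos and A. Savas-Halilaj, \emph{Rigidity of the Hopf fibration}, arXiv:2102.02070 (2021).

\bibitem{schoen}
R. Schoen, \emph{The role of harmonic mappings in rigidity and deformation problems}, Complex Geometry (Osaka, 1990), Lecture Notes in Pure and Appl. Math. \textbf{143}, Dekker, New York, 1993, 179--200.

\end{thebibliography}

\end{document}
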